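# Which Misspecifications Resist Every Invasion? Existence, Efficiency, and the Learning Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether any model of the world is evolutionarily stable against all other models, in the framework of He and Libgober. In generic finite games, such a model exists if and only if the efficient symmetric strategy is pure and can be recognized from its own feedback. One misspecified model then repels any single competitor with a minority share, in every equilibrium and at every matching assortativity. In any finite game with identifiable situations, a model that resists many entrants at once exists if and only if a symmetric action profile maximizes total payoff. This covers all games with randomly assigned roles. Stable models always play efficiently. In social dilemmas, no correct model and no fixed belief is stable. Yet a wrong model with two parameters can be stable, and it also resists arbitrary entrants along the path of Bayesian learning.

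## 1 Introduction

People who learn from data often do so inside a model that is wrong. Esponda and Pouzo (2016) give a general account of how such people behave, but that account takes the wrong model as an input. He and Libgober (2020, 2025) propose to let evolution choose it. Groups with different models are matched to play a game. Each group adopts the parameters that best fit its experience, and models spread according to objective payoffs. They show that misspecified learners can invade a rational society, sometimes when no agent with a fixed belief can.

This leaves open where selection stops, since the model that displaces rationality may be displaced in turn. Does any model resist *every* entrant? If so, how do its adherents behave, and must they be wrong? To our knowledge, this framework has so far provided a general answer only for decision problems, where the correct model is stable under an identification condition.

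We answer these questions for finite games. Our main finding is that misspecified learning makes stable societies possible in games where neither rationality nor any fixed preference can sustain one, and that these societies are efficient. We also identify the games in which no model is stable.

### 1.1 Inference as a Defense in the Prisoner's Dilemma

In the prisoner's dilemma, a rational society defects. Entrants who defect against the residents and cooperate with each other do better. A society of unconditional cooperators is exploited. Conditional cooperators with fixed preferences can deter exploitation, but those preferences also make mutual defection an equilibrium among the residents. Work on preference evolution usually sets this equilibrium aside by assuming that residents keep their old convention after an invasion. He and Libgober's criterion makes no such selection, and no fixed preference satisfies it.

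Now consider an agent with two theories. Under the first, cooperation is dominant. Under the second, it pays to answer defection with defection. The theories make different errors at different action profiles. Evenly shared defection is evidence for the first, and being the victim of defection is evidence for the second.

If her own group defects internally, the defection is evenly shared, so she moves toward the first theory and cooperates. If entrants exploit her, she moves toward the second and retaliates. Inference thus removes the bad equilibrium and keeps the deterrent. A single belief about the game governs her conduct toward everyone.

### 1.2 Overview of the Results

Theorem 1 characterizes, for generic payoffs and arbitrary feedback, when some model is stable against every entrant model. The efficient symmetric strategy must be pure. Also, playing it must not produce the same feedback as in another situation where a different action is efficient. Under these conditions, we construct a model whose adherents play efficiently with each other and exactly copy the strategy that the entrant uses against them. It repels any entrant with a share below one half, and this bound is sharp.

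Theorem 2 lets any number of models enter together and drops genericity. With identifiable situations, a stable model exists exactly when a symmetric action profile maximizes total payoff. This is always so when players are randomly assigned to roles.

In both theorems, the same model works at every matching assortativity. Within a restricted family of biases, He and Libgober (2020) find that assortativity can reverse the direction of selection. When all models compete, the stable payoff does not depend on assortativity.

Proposition 1 shows that in social dilemmas a stable model must be wrong and must learn. Theorem 3 shows that two parameters suffice when a symmetric profile is the unique maximizer of total payoff. It also establishes the residents' advantage along the learning path, without assuming that beliefs or behavior converge. All proofs are in the Appendix.

## 2 Environment and Stability Concept

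### 2.1 Objective Primitives

Agents are matched in pairs to play a symmetric game with a finite action set $A$, where $n=|A|\ge2$. A *situation* $G$ is drawn from a finite set $\mathcal G$ according to a full-support distribution $\nu$. An agent who plays $a$ against $a'$ observes both actions and a consequence from a finite set $Y$, drawn from $F^\bullet(a,a',G)$. Her payoff from consequence $y$ is $\pi(y)$, and $u_G(a,a')$ is its expectation.

Strategies are elements of $\Delta(A)$. We extend matrices $V\in\mathbb R^{A\times A}$ bilinearly to pairs of strategies and write $\langle V,D\rangle=\sum_{a,a'}V(a,a')D(a,a')$. We maintain one assumption throughout.

**Assumption 1.** The function $\pi$ takes at least $|\mathcal G|+3$ distinct values on $Y$.

With one situation, four payoff levels are enough. Consequences need not all occur with positive probability, so any game satisfies the assumption once agents can conceive of enough payoffs.

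### 2.2 Models and Parameters

A *parameter* is a map $F:A^2\to\Delta(Y)$ such that $F(a,a')$ gives positive probability to every consequence that can occur at $(a,a')$. A *model* $\Theta$ is a nonempty compact set of parameters. It is *correctly specified* if it contains $F^\bullet(\cdot,\cdot,G)$ for every $G$. A *singleton* model has one parameter and amounts to a fixed preference.

A belief $\mu\in\Delta(\Theta)$ induces the *subjective game* $V_\mu(a,a')=\mathbb E_{F\sim\mu}\mathbb E_{y\sim F(a,a')}[\pi(y)]$. Given frequencies $D\in\Delta(A^2)$ of action pairs, $\mu$ *best fits* $D$ in $G$ if it is supported on
$$\arg\min_{F\in\Theta}\ \sum_{a,a'}D(a,a')\,\mathrm{KL}\big(F^\bullet(a,a',G)\,\|\,F(a,a')\big).$$

### 2.3 Equilibrium Zeitgeists

Society consists of observable groups $g=0,\dots,K$, with models $\Theta_g$ and shares $p_g>0$. Group $0$ is the *resident*. The others are *entrants*, with total share $\varepsilon=1-p_0$. Under assortativity $\lambda\in[0,1]$, a member of $g$ meets a member of $h$ with probability
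$$m_{gh}=\lambda\mathbf 1\{g=h\}+(1-\lambda)p_h.$$

**Definition 1.** An *equilibrium zeitgeist* (EZ) specifies, for each situation $G$, beliefs $\mu_g\in\Delta(\Theta_g)$ and strategies $\sigma_{gh}\in\Delta(A)$ such that

1. $\sigma_{gh}$ is a best response to $\sigma_{hg}$ in $V_{\mu_g}$, and
2. $\mu_g$ best fits $\sum_h m_{gh}\,\sigma_{gh}\otimes\sigma_{hg}$ in $G$.

An EZ always exists (Appendix A.1). Within a situation, write $\sigma=\sigma_{00}$ for the residents' play with each other, $x_k=\sigma_{k0}$ for entrant $k$'s play against them, and $b_k=\sigma_{0k}$ for their reply. A resident meets an entrant with probability $\alpha=(1-\lambda)\varepsilon$, so her data are
$$D=(1-\alpha)\,\sigma\otimes\sigma+\sum_{k\ge1}m_{0k}\,b_k\otimes x_k.$$
We drop the index $k$ when there is one entrant.

### 2.4 Evolutionary Stability of Models

The *fitness* of a group is its objective expected payoff, averaged over opponents and situations. The resident's *lead* is its fitness minus the share-weighted average fitness of the entrants. The resident *repels* an invasion if its lead is nonnegative in every EZ.

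**Definition 2.** Fix $\lambda$. A model is *universally stable* if, for every entrant model, there is $\bar\varepsilon>0$ such that it repels that entrant at all shares $\varepsilon\le\bar\varepsilon$. It is *strongly stable* if there is one $\bar\varepsilon>0$ such that it repels every finite collection of entrant models with total share $\varepsilon\le\bar\varepsilon$.

Universal stability is the criterion of He and Libgober (2025), imposed against all entrants. Strong stability implies that the resident's share cannot fall under the replicator dynamic once it is at least $1-\bar\varepsilon$, however equilibria are selected.

### 2.5 Discussion

We take assortativity from He and Libgober (2020) and positive entrant shares from He and Libgober (2025). The earlier paper evaluates stability at $\varepsilon=0$, where residents cannot learn from entrants. Positive shares matter for our constructions.

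Their framework permits abstract strategy spaces. We study mixed extensions of finite games, with parameters defined on action pairs. Subjective payoffs are therefore bilinear, and our impossibility results use this.

Our existence proofs never use the entrants' optimality or inference. The resident's lead is nonnegative for any entrant behavior, including that of non-Bayesian or committed agents.

## 3 Efficiency and Existence of Stable Models

### 3.1 Stability Requires Efficiency

Let $E_G=\max_{x\in\Delta(A)}u_G(x,x)$, and call the maximizers *efficient*. A *homogeneous equilibrium* of a model in $G$ is a pair $(\sigma,\mu)$ such that $\mu$ best fits $\sigma\otimes\sigma$ and $\sigma$ is a best response to itself in $V_\mu$.

**Lemma 1.** *Every homogeneous equilibrium of a universally stable model has an efficient strategy.*

This is the secret handshake argument of Robson (1990). It shows why existence is difficult. A stable model must rule out every inefficient convention among its adherents, while still answering entrants with actions that may be inefficient.

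### 3.2 What the Learning Channel Can Implement

Write $G'\sim_DG$ if $F^\bullet(a,a',G')=F^\bullet(a,a',G)$ whenever $D(a,a')>0$. No model can distinguish such situations at $D$. Apart from continuity, this is the only limit on how inference can shape preferences.

**Lemma 2.** *Let $\Gamma$ assign a nonempty set of matrices to each $(D,G)\in\Delta(A^2)\times\mathcal G$, and suppose its graph is compact. There is a model with the following property. If $\mu$ best fits $D$ in $G$, then, up to a positive affine transformation, $V_\mu$ lies in the convex hull of $\bigcup_{G'\sim_DG}\Gamma(D,G')$.*

A correct parameter fits perfectly however often each profile is played. Wrong parameters err at different profiles, so their relative fit carries information about the frequencies $D$. Lemma 2 turns that information into incentives.

### 3.3 One Entrant Model

Call a situation *regular* if it has a unique efficient strategy $e_G$ and, when $e_G$ is not pure, $u_G(e_G,\cdot)$ is not constant on the support of $e_G$. Almost every payoff matrix is regular (Appendix A.1).

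**Definition 3.** Efficient actions $(e_G)_{G\in\mathcal G}$ satisfy *efficiency identifiability* if $F^\bullet(e_G,e_G,G')=F^\bullet(e_G,e_G,G)$ implies $e_{G'}=e_G$. *Situation identifiability* holds if $F^\bullet(a,a',G)\ne F^\bullet(a,a',G')$ for all $a,a'$ and all $G\neq G'$.

The second condition is He and Libgober's, and it implies the first. Both hold when there is one situation.

**Theorem 1.** *Suppose every situation is regular. The following are equivalent.*

*(a) For some $\lambda<1$, some model is universally stable.*

*(b) Every $e_G$ is pure, and efficiency identifiability holds.*

*(c) One model repels every entrant model, at every share $\varepsilon<1/2$ and every $\lambda\in[0,1]$.*

*The model in (c) can be chosen so that, in every EZ with one entrant and $0<\alpha<1/2$, we have $\sigma=e_G$ and $b=x$ in each situation $G$.*

The construction does not need regularity. Any choice of pure efficient actions satisfying efficiency identifiability will do.

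Its adherents hold two mistaken views. They think that the norm $e_G$ brings a direct benefit, which they estimate at twice the observed rate of departures from it. They also think that a departure is best answered with the actions that others use more often than they do. A majority group cannot depart at twice the average rate, so the first view keeps the residents at the norm. An entrant minority that departs at all does so at more than twice the average rate, so the second view prevails against it. The only consistent reply is an exact copy.

The residents never need to learn how to punish in the true game. Against a copy, the entrant earns $u_G(x,x)\le E_G$.

Purity is a real restriction. Consider the hawk–dove game with the following row payoffs.

| | Hawk | Dove |
|---|---|---|
| Hawk | 0 | 7 |
| Dove | 2 | 3 |

The efficient strategy plays Hawk with probability $1/4$ and yields $27/8$. Against Dove, it yields $4$. An entrant can adopt the residents' own mixture, which leaves them willing to answer with Dove. The proof shows that no inference from the resulting data can prevent this. So no model is universally stable in this game for any $\lambda<1$.

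### 3.4 Many Entrant Models

Several entrants pose two new problems. They can use their identities to coordinate on asymmetric profiles. Also, the resident sees only pooled data and must answer all of them with one belief. Only the first problem limits existence.

**Theorem 2.** *Suppose situation identifiability holds, and let payoffs be arbitrary. The following are equivalent.*

*(a) For some $\lambda<1$, some model is strongly stable.*

*(b) In every situation, a symmetric action profile maximizes $u_G(a,a')+u_G(a',a)$ over $A^2$.*

*(c) One model is strongly stable for every $\lambda\in[0,1]$, with a common $\bar\varepsilon$.*

In the main case of the proof, residents are spiteful except toward opponents who stay close to the norm. Their tolerance for departures rises with the frequency of observed departures. It is always large enough to eliminate bad conventions among the residents. When entrants are rare, it is also so small that the gains of those who go unpunished cannot offset the losses of the others.

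## 4 The Role of the (Mis)Learning Channel

### 4.1 Correct Models and Fixed Beliefs

Consider a situation with a unique efficient strategy $e$, which is pure. Call an action $a\ne e$ *tempting* if $u_G(a,e)>E_G$, and a *gift* if $u_G(e,a)>E_G$. The situation is a *social dilemma* if some action is tempting and every $a\neq e$ is tempting or a gift. Examples are the prisoner's dilemma and linear public goods games.

**Proposition 1.** *Suppose $\lambda<1$ and each situation has a unique efficient strategy $e_G$, which is pure.*

1. *If some situation has a symmetric Nash equilibrium other than $e_G$, then no correctly specified model is universally stable.*
2. *If $e_G$ varies with $G$, or if some situation is a social dilemma, then no singleton model is universally stable.*

Both parts apply to a social dilemma, since $e_G$ is then not a Nash equilibrium. So learning can be indispensable even when there is only one situation and nothing about the game is uncertain.

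### 4.2 Two Parameters and Learning in Real Time

Very little flexibility is needed to overcome Proposition 1, and the resulting defense also works outside steady states. Fix one situation and the population shares, and consider the following *learning process*.

The residents share a posterior, starting from any full-support prior. In each period, the entrants use arbitrary strategies, which may depend on the history. The residents best respond under their posterior to the current strategy of each group, including their own. Ties and equilibrium selection are arbitrary, with one exception: residents do not abandon a strict equilibrium among themselves while it remains strict. One resident's match is then sampled, and the posterior is updated by Bayes' rule from its consequence, given the two actions.

**Theorem 3.** *Suppose there is one situation and $(e,e)$ is the unique maximizer of total payoff. There are a model with two parameters and an $\bar\varepsilon>0$ such that the following hold for every $\lambda\in[0,1]$.*

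1. *The model repels every invasion with total share at most $\bar\varepsilon$.*
2. *In the learning process with $\varepsilon\le\bar\varepsilon$, almost surely the residents play $e$ with each other from some period on, and the time average of their lead has a nonnegative limit inferior.*
3. *If $e$ is not a Nash equilibrium, both parameters predict the true distribution of consequences at $(e,e)$.*

Part 2 lets the residents start from any convention, and lets the entrants manipulate their data forever. By part 3, a society consisting only of these agents sees exactly what its model predicts in equilibrium. No test of fit on those data would reveal the error.

## 5 Applications

### 5.1 Games with Roles

Take any finite two-player game, symmetric or not, and assign the roles by a fair coin. An action now specifies what to do in each role.

**Corollary 1.** *Under situation identifiability, every such environment has a model that is strongly stable for all $\lambda$. In every homogeneous equilibrium of every universally stable model, play maximizes the sum of the two roles' payoffs.*

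He and Libgober (2020) compare rational agents with analogy-based reasoners, allowing strategic uncertainty. In the equilibria they study, the two coexist in the centipede game, while rational agents prevail in the more competitive dollar game. With observed plans and unrestricted models, the two games have the same answer. No correctly specified model is universally stable, because stopping at once is an inefficient Nash equilibrium. A stable model exists, and every stable society continues to the end of the game.

### 5.2 Critical Mass in the Prisoner's Dilemma

Let there be one situation with $A=\{e,d\}$, where $u(d,e)>u(e,e)>u(d,d)>u(e,d)$ and $2u(e,e)>u(d,e)+u(e,d)$. Call $\{F^\bullet\}$ the *rational model*.

**Proposition 2.** *In the prisoner's dilemma:*

1. *If $\lambda=0$, no model repels every entrant at share $1/2$.*
2. *If $\lambda=0$, any universally stable model that enters a rational society with a small enough share has strictly lower fitness in every EZ.*
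3. *If $\lambda\ge1/2$, the model of Theorem 1 has strictly higher fitness than the rational model in every EZ, at all population shares.*

Part 1 shows that the bound in Theorem 1 is sharp. He and Libgober show by example that a learner can be weak when rare and strong when common. By part 2, under uniform matching this is true of every stable model in this game. Part 3 shows that assortativity affects whether a stable model can spread from a small share.

## 6 Related Literature

The framework is due to He and Libgober (2020, 2025). Their Theorem 1 in the earlier paper builds a misspecified model that invades a rational society by learning a Stackelberg action in each situation. We also tailor a model to the list of situations, but ours must withstand all opponents. Fudenberg and Lanzani (2023) and Frick, Iijima, and Ishii (2024) compare misspecifications by their payoffs in decision problems. Massari and Newton (2020) study evolutionary pressure on Bayes' rule itself.

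Our necessity arguments adapt ideas from preference evolution. Dekel, Ely, and Yilankaya (2007) prove that stability implies efficiency under observable preferences, and that efficient strict equilibria are stable. In $2\times2$ games, they show that efficient pure strategies are stable and that efficient mixed strategies typically are not. Our proof of purity extends the latter argument to residents whose preferences react to the entrant. Tu and Juang (2018) and Heller and Mohlin (2019) connect simultaneous mutations to the maximization of total payoff.

Our existence results differ from these because all three papers use *focal* equilibria, in which incumbents keep their previous play with each other. That is why cooperation can be stable with fixed preferences there, but not in Proposition 1. Von Widekind (2005) obtains existence in $2\times2$ games by giving up expected utility. Herold and Kuzmics (2009) obtain general existence with preferences that depend directly on the opponent's type, and then inefficient outcomes can be stable too. Our agents maximize expected payoffs under one belief for all opponents, and our stability concepts cover every equilibrium.

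Copying an opponent is a familiar defense in repeated games (Duersch, Oechssler, and Schipper, 2012), as is conditioning on a running tally of payoffs (Smale, 1980). Here both arise from Bayesian inference in one-shot matches. Lemma 2 uses the quadratic score of Brier (1950). It is related in spirit to Bohren and Hauser (2023), who represent distorted updating rules by misspecified models. In letting agents play a stage equilibrium given their current beliefs, our learning process follows Murooka and Yamamoto (2021).

## 7 Concluding Discussion

When all models compete, selection pins down the payoff of a stable society. In social dilemmas it also rules out both correct specification and fixed beliefs. A stable model there is useful because its errors make its adherents' incentives respond to the behavior around them.

Several limits remain. Stability is neutral, since an entrant that behaves exactly like the resident cannot be driven out. Theorem 1 leaves a null set of payoff matrices unclassified, and Theorem 2 assumes identifiable situations. We consider one resident model and observable groups. In games such as hawk–dove, where no model is stable, the long-run behavior of a diverse population is an open question.

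## References

Bohren, J. A., and D. Hauser (2023). "Behavioral Foundations of Model Misspecification." Working paper.

Brier, G. (1950). "Verification of Forecasts Expressed in Terms of Probability." *Monthly Weather Review* 78.

Dekel, E., J. Ely, and O. Yilankaya (2007). "Evolution of Preferences." *Review of Economic Studies* 74.

Duersch, P., J. Oechssler, and B. Schipper (2012). "Unbeatable Imitation." *Games and Economic Behavior* 76.

Esponda, I., and D. Pouzo (2016). "Berk–Nash Equilibrium: A Framework for Modeling Agents with Misspecified Models." *Econometrica* 84.

Frick, M., R. Iijima, and Y. Ishii (2024). "Welfare Comparisons for Biased Learning." *American Economic Review* 114.

Fudenberg, D., and G. Lanzani (2023). "Which Misspecifications Persist?" *Theoretical Economics* 18.

He, K., and J. Libgober (2020). "Evolutionarily Stable (Mis)specifications: Theory and Applications." arXiv:2012.15007, version of February 2023.

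He, K., and J. Libgober (2025). "Misspecified Learning and Evolutionary Stability." arXiv:2509.16067.

Heller, Y., and E. Mohlin (2019). "Coevolution of Deception and Preferences: Darwin and Nash Meet Machiavelli." *Games and Economic Behavior* 113.

Herold, F., and C. Kuzmics (2009). "Evolutionary Stability of Discrimination under Observability." *Games and Economic Behavior* 67.

Massari, F., and J. Newton (2020). "Learning and Equilibrium in Misspecified Models." Working paper.

Murooka, T., and Y. Yamamoto (2021). "Multi-Player Bayesian Learning with Misspecified Models." Working paper.

Robson, A. (1990). "Efficiency in Evolutionary Games: Darwin, Nash and the Secret Handshake." *Journal of Theoretical Biology* 144.

Smale, S. (1980). "The Prisoner's Dilemma and Dynamical Systems Associated to Non-Cooperative Games." *Econometrica* 48.

Tu, Y.-S., and W.-T. Juang (2018). "Evolutionarily Stable Preferences Against Multiple Mutations in Multi-player Games." arXiv:1810.12660.

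von Widekind, S. (2005). "Evolution of Non-Expected Utility Preferences." Bielefeld IMW Working Paper 370.

Williams, D. (1991). *Probability with Martingales.* Cambridge University Press.

# Appendix

## A Proofs of the Results from the Main Text

We omit $G$ when it is fixed. Given an action $e$, write $z(x)=1-x(e)$. The *indifferent model* is the singleton that predicts the uniform distribution on $Y$ at every profile. Every strategy is optimal for its adherents.

### A.1 Existence of Equilibria and Genericity

The weighted divergence is finite and continuous on $\Delta(A^2)\times\Theta$. So the correspondences of best-fitting beliefs and best responses have closed graphs and nonempty convex values. The Kakutani–Fan–Glicksberg theorem gives an EZ. The same argument applies when some strategies are held fixed, or when the data are any continuous function of the strategies. In particular, homogeneous equilibria exist.

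For genericity, write $u=Q+R$ with $Q$ symmetric and $R$ antisymmetric. Efficient strategies depend only on $Q$. The convex function $Q\mapsto\max_xQ(x,x)$ is differentiable almost everywhere, and each maximizer $x$ gives a subgradient $x\otimes x$. So the maximizer $e$ is unique for almost every $Q$.

The first-order condition makes $Q(e,\cdot)$ constant on the support of $e$. If $e$ is not pure, the matrices $R$ with $R(e,\cdot)$ constant on that support form a proper subspace. By Fubini's theorem, almost every $u$ is regular.

### A.2 Proof of Lemma 1

Choose a homogeneous equilibrium $(\sigma_G,\mu_G)$ in each situation, and let the entrant be indifferent. Use $\sigma_G$ on both sides of every match involving a resident, and let entrants play efficiently with each other. The resident's data are $\sigma_G\otimes\sigma_G$, so this is an EZ for every $\varepsilon$. The lead is
$$-m_{11}\sum_G\nu(G)\big[E_G-u_G(\sigma_G,\sigma_G)\big].$$
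Since $m_{11}>0$, this is negative unless every $\sigma_G$ is efficient. ∎

### A.3 Proof of Lemma 2

We first show that a parameter's payoffs and its fit can be prescribed separately.

**Lemma A.1.** *Let $I$ be a compact metric space, and let $V_i\in\mathbb R^{A^2}$ and the "score" $\phi_i\in\mathbb R^{A^2\times Y}$ be continuous in $i\in I$. Fix $v\in(\min\pi,\max\pi)$. There are $\tau>0$ and full-support parameters $F_i$, continuous in $i$, such that*
$$\mathbb E_{F_i(a,a')}[\pi]=v+\tau V_i(a,a'),$$
$$\mathrm{KL}\big(F^\bullet(a,a',G)\,\|\,F_i(a,a')\big)=\kappa(a,a',G)-\tau\,\mathbb E_{y\sim F^\bullet(a,a',G)}[\phi_i(a,a',y)],$$
*where $\kappa$ does not depend on $i$. Moreover, $F_i(a,a')$ depends on $i$ only through $V_i(a,a')$ and $\phi_i(a,a',\cdot)$.*

*Proof.* Products of vectors in $\mathbb R^Y$ are taken coordinatewise. Fix $(a,a')$, and let $W$ be the span of $\{F^\bullet(a,a',G):G\in\mathcal G\}$. Call $f\in\mathbb R^Y$ *bad* if $(\beta_0+\beta_1\pi)f\in W$ for some unit vector $\beta\in\mathbb R^2$.

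Choose a set $Y_0$ of $|\mathcal G|+3$ consequences with distinct payoffs, and let $W_0$ be the projection of $W$ to $\mathbb R^{Y_0}$. Consider a bad $f$ and its $\beta$.

- If $\beta_0+\beta_1\pi$ has no zero on $Y_0$, then $f|_{Y_0}=w/(\beta_0+\beta_1\pi)$ for some $w\in W_0$. These vectors form a smooth image of a manifold of dimension at most $|\mathcal G|+1$.
- Each of the finitely many other $\beta$ gives exactly one zero on $Y_0$. It confines $f|_{Y_0}$ to a subspace of dimension at most $|\mathcal G|+1$.

So the bad set has Hausdorff dimension at most $|Y|-2$. The strictly positive vectors with $\sum_y(\pi(y)-v)f(y)=0$ form a set of dimension $|Y|-1$. Hence one of them is not bad for any $(a,a')$. Rescale it to a distribution $f$, which has mean payoff $v$.

For each $(a,a')$, let $P$ be the orthogonal projection onto $W$, and consider the map
$$\psi\mapsto\Big(P\psi,\ \sum_yf(y)\exp\psi(y)-1,\ \sum_y\pi(y)f(y)\exp\psi(y)-v\Big)$$
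from $\mathbb R^Y$ to $W\times\mathbb R^2$. It sends $0$ to $0$. Its derivative there is onto, because $f$ and $\pi f$ are linearly independent modulo $W$. So it has a continuous right inverse near $0$.

For a small $\tau$ common to all $i$ and $(a,a')$, apply this inverse to $(\tau P\phi_i(a,a',\cdot),0,\tau V_i(a,a'))$ to obtain $\psi$. Set $F_i(a,a')=f\exp\psi$. This is a distribution with the required mean payoff. Its divergence from $F^\bullet=F^\bullet(a,a',G)$ is $\mathrm{KL}(F^\bullet\|f)-F^\bullet\cdot\psi$. Since $F^\bullet\in W$, we have $F^\bullet\cdot\psi=\tau F^\bullet\cdot\phi_i(a,a',\cdot)$. ∎

To prove Lemma 2, let $I$ be the graph of $\Gamma$, and put $\delta_{D,G}(a,a',y)=D(a,a')F^\bullet(a,a',G)(y)$. To $i=(\hat D,\hat G,V)$ assign the matrix $V$ and the score
$$\phi_i(a,a',y)=2\delta_{\hat D,\hat G}(a,a',y)-\|\delta_{\hat D,\hat G}\|^2.$$
Lemma A.1 gives a compact model $\{F_i:i\in I\}$. At $(D,G)$, the weighted divergence of $F_i$ is a constant plus $\tau\|\delta_{D,G}-\delta_{\hat D,\hat G}\|^2$. It is minimized exactly when $\hat D=D$ and $\hat G\sim_DG$. Averaging the matrices $v+\tau V$ over a best-fitting belief gives the claim. ∎

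### A.4 Proof of Theorem 1

Clearly (c) implies (a).

**(a) implies (b).** By Lemma 1, every homogeneous equilibrium of the stable model in $G$ has strategy $e_G$.

Suppose $e=e_G$ is not pure. The $e$-average of $u(e,\cdot)$ is $E$, so regularity gives an action $a$ in the support of $e$ with $u(e,a)>E$. For each $\varepsilon$, Section A.1 gives $(\sigma_\varepsilon,\mu_\varepsilon)$ such that $\sigma_\varepsilon$ is a best response to itself under $\mu_\varepsilon$, and $\mu_\varepsilon$ best fits
$$(1-\alpha)\,\sigma_\varepsilon\otimes\sigma_\varepsilon+\alpha\,a\otimes\sigma_\varepsilon.$$
Every limit point as $\varepsilon\to0$ is a homogeneous equilibrium, so $\sigma_\varepsilon\to e$. For small $\varepsilon$, the action $a$ is therefore in the support of $\sigma_\varepsilon$ and is a best response to it.

With an indifferent entrant, set $\sigma=x=\sigma_\varepsilon$, $b=a$, and $\sigma_{11}=e$ in $G$. In each other situation $G'$, let everyone play $e_{G'}$. This is an EZ. Its lead tends to $-\nu(G)(1-\lambda)(u(e,a)-E)<0$, a contradiction. So every $e_G$ is pure.

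Next suppose $F^\bullet(e_G,e_G,G')=F^\bullet(e_G,e_G,G)$. A homogeneous equilibrium in $G$ is then also one in $G'$, so $e_{G'}=e_G$.

**(b) implies (c).** Let $D^1$ and $D^2$ be the marginals of $D$ on the agent's action and the opponent's action. Define
$$\theta_e(D)=2\max\{1-D^1(e),\,1-D^2(e)\}+n\max\{0,\,1-2D(e,e)\}.$$
Let $\Gamma(D,G)$ consist of the matrices
$$V(a,a')=\theta_{e_G}(D)\,\mathbf 1\{a=e_G\}+w_a\,\mathbf 1\{a'\ne e_G\},\tag{1}$$
where $w\in[0,1]^A$ satisfies $w_a=1$ if $D^2(a)>D^1(a)$ and $w_a=0$ if $D^2(a)<D^1(a)$. This correspondence has a compact graph and nonempty convex values. Take the model from Lemma 2, and consider an EZ with one entrant and $\alpha<1/2$. Fix $G$, and let $V$ be the convex combination given by that lemma.

*Step 1: $V\in\Gamma(D,G)$.* Suppose first that $D(e_{G'},e_{G'})=0$ for all $G'\sim_DG$. Then none of these actions is in the support of $\sigma$, and $\theta_{e_{G'}}(D)>n$ for each of them. Every $a$ in the support of $\sigma$ has $V(a,\sigma)\le1$. Some action $a^*$ equals $e_{G'}$ in terms of the convex combination with total weight at least $1/n$. All entries in (1) are nonnegative, so $V(a^*,\sigma)>1$. This contradicts the optimality of $\sigma$.

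Hence $D(e_{G'},e_{G'})>0$ for some $G'\sim_DG$. Every $G''\sim_DG$ agrees with $G'$ at that profile, so $e_{G''}=e_{G'}$ by efficiency identifiability. The sets $\Gamma(D,G'')$ therefore all coincide with the convex set $\Gamma(D,G)$. Write $e=e_G$ and $\theta=\theta_e(D)$.

*Step 2: $\sigma=e$.* If $z(\sigma)>0$, then $\theta\ge2(1-\alpha)z(\sigma)>z(\sigma)$. Thus $V(e,\sigma)\ge\theta>V(a,\sigma)$ for every $a\ne e$, a contradiction.

*Step 3: $b=x$ if $\alpha>0$.* By Step 2, $D(e,e)>1/2$, and
$$\theta=2\alpha\max\{z(b),z(x)\},\qquad D^2-D^1=\alpha(x-b).$$
If $b\ne x$, choose actions $a^+$ and $a^-$ with $b(a^+)>x(a^+)$ and $b(a^-)<x(a^-)$. Then $w_{a^+}=0$ and $w_{a^-}=1$. Since $a^+$ is in the support of $b$, optimality gives
$$\theta\,\mathbf 1\{a^+=e\}\ \ge\ z(x)+\theta\,\mathbf 1\{a^-=e\}.\tag{2}$$
If $a^+=e$, then $z(b)<z(x)$, so $\theta=2\alpha z(x)<z(x)$. This contradicts (2). If $a^+\ne e$, then (2) forces $x=e$, hence $a^-=e$, and hence $\theta=0$. But $z(b)>0$ gives $\theta>0$, again a contradiction.

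*Step 4: payoffs.* The resident's lead in $G$ is now
$$(1-\lambda)(1-2\varepsilon)\,[E-u(x,x)]+m_{11}\,[E-u(\sigma_{11},\sigma_{11})].$$
This formula also holds when $\lambda=1$, since the groups then never meet. It is nonnegative for $\varepsilon<1/2$. ∎

### A.5 Proof of Theorem 2

We use two lemmas, which also serve for Theorem 3. Given an action $e$, put $s=1-D(e,e)$. Counting the opponents' departures from $e$ gives
$$(1-\alpha)z(\sigma)+\sum_km_{0k}z(x_k)\le s.\tag{3}$$
Let $\Lambda$ be the resident's lead in the given situation. Define the two sides' shortfalls in matches between residents and entrants by
$$L_0=\sum_km_{0k}[E-u(b_k,x_k)],\qquad L_1=\sum_km_{0k}[E-u(x_k,b_k)].$$
If $\sigma=e$ and $e$ is efficient, then $L_1=\langle E-u^\top,D\rangle$ and $L_0=\langle E-u,D\rangle\le Cs$, where $C=\max_{a,a'}|E-u(a,a')|$.

**Lemma A.2.** *If $u(a,a')+u(a',a)\le2E$ for all $a,a'$, and $\sigma$ is efficient, then $\Lambda\ge\frac{1-\varepsilon}{\varepsilon}L_1-L_0$.*

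*Proof.* The resident earns $E-L_0$. Since $p_gm_{gh}=p_hm_{hg}$, the entrants earn on average
$$E-\frac{1-\varepsilon}{\varepsilon}L_1-\frac1\varepsilon\sum_{k,l\ge1}p_km_{kl}\,[E-u(\sigma_{kl},\sigma_{lk})].$$
Pairing $(k,l)$ with $(l,k)$ shows that the last sum is nonnegative. ∎

**Lemma A.3.** *Let $Z$ have entries in $[-1,1]$, with $Z(e,e)=0$ and $\max_aZ(a,x)\ge0$ for every $x\in\Delta(A)$. Suppose that either $Z(j,e)\ge0$ for some $j\ne e$, or $Z(e,a)\ge0$ for all $a$. Put $c=\max_aZ(a,e)\ge0$. For $M\ge1$ and $\theta\ge0$, define*
$$V_\theta(a,a')=\begin{cases}Z(a,a')&a\ne e,\\ MZ(e,a')+c+\theta&a=e.\end{cases}$$

1. *If $\theta>(M+1)z(x)$, then $e$ is the unique best response to $x$ in $V_\theta$.*
2. *Every best response $b$ to any $x$ in $V_\theta$ satisfies $Z(b,x)\ge-(\theta+2z(x))/M$.*

*Proof.* For part 1, we have $V_\theta(a,x)\le c+z(x)$ for $a\ne e$, while $V_\theta(e,x)\ge c+\theta-Mz(x)$.

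For part 2, it suffices to consider pure best responses. Suppose $a\ne e$ is one. If $Z(e,x)\ge0$, then $Z(a,x)\ge V_\theta(e,x)\ge0$. If $Z(e,x)<0$, then some $a'\ne e$ has $Z(a',x)\ge0$, and $Z(a,x)\ge Z(a',x)$.

Now suppose $e$ is a best response. The claim is immediate if $Z(e,\cdot)\ge0$. Otherwise $c=Z(j,e)$ for some $j\ne e$, and
$$MZ(e,x)+c+\theta\ge Z(j,x)\ge c-2z(x).$$
Rearranging gives the claim. ∎

We now prove the theorem. Clearly (c) implies (a).

**(a) implies (b).** Let $(a,a')$ maximize total payoff in $G$, and let $\bar E$ be half that total. In each situation, choose a homogeneous equilibrium, which is efficient by Lemma 1. Introduce two indifferent groups, each with share $\varepsilon/2$. Let everyone use the homogeneous strategy, except that in $G$ the two entrant groups play $(a,a')$ against each other.

The resident's data are unchanged, so this is an EZ. Its lead is $-\nu(G)(1-\lambda)(\varepsilon/2)(\bar E-E)$. Hence $E=\bar E$. For an efficient $x$, the number $2u(x,x)$ is the average total payoff under $x\otimes x$. So every profile in the support of $x\otimes x$ maximizes total payoff, including the symmetric ones.

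**(b) implies (c).** Under situation identifiability, $G'\sim_DG$ implies $G'=G$. By Lemma 2, we may therefore prescribe the subjective game separately in each situation, as a continuous function of $D$. It suffices to obtain $\Lambda\ge0$ in each situation, for all $\varepsilon$ below a bound that depends only on that situation.

Let $(e,e)$ maximize total payoff, so that $u(e,e)=E$. Put $\underline u=\max_x\min_au(x,a)$. Since $\min_au(x,a)\le u(x,x)$, we have $\underline u\le E$.

*Case 1: $\underline u=E$.* Prescribe the matrix $u$ at every $D$. Some strategy guarantees $E$, so every best response earns at least $E$. Thus $\sigma$ is efficient and $L_0\le0$. Total payoff is at most $2E$, so $L_1\ge0$. Lemma A.2 gives $\Lambda\ge0$.

*Case 2: $\gamma:=E-\underline u>0$.* Put
$$Z(a,a')=\rho\,\big[E-u(a',a)-\gamma\,\mathbf 1\{(a,a')\ne(e,e)\}\big],$$
where $\rho>0$ is small enough that all entries lie in $[-1,1]$. We have $Z(e,e)=0$ and $Z(a,x)\ge\rho(\underline u-u(x,a))$. The last expression is nonnegative when $a$ minimizes $u(x,\cdot)$. For $x=e$, this minimizer differs from $e$ because $\underline u<E$. So Lemma A.3 applies.

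Choose $M\ge\max\{1,8/(\rho\gamma)\}$, and prescribe $V_\theta$ with $\theta=2(M+1)s$. Suppose $\varepsilon<1/2$ and $\varepsilon\le\rho\gamma/16$, and recall that $\alpha\le\varepsilon$.

If $\sigma\ne e$, then (3) gives $\theta>(M+1)z(\sigma)$, contradicting Lemma A.3(1). So $\sigma=e$. By Lemma A.3(2) and (3),
$$\rho(L_1-\gamma s)=\langle Z,D\rangle\ge-\frac{\alpha\theta+2s}{M}\ge-\Big(4\alpha+\frac2M\Big)s\ge-\frac{\rho\gamma}{2}s.$$
Hence $L_1\ge\gamma s/2$. Lemma A.2 gives
$$\Lambda\ge\Big(\frac{(1-\varepsilon)\gamma}{2\varepsilon}-C\Big)s.$$
This is nonnegative for small $\varepsilon$, uniformly in $\lambda$ and in the entrants. ∎

### A.6 Proof of Proposition 1

For part 1, the true parameter best fits any data. So every symmetric Nash equilibrium is a homogeneous equilibrium of a correctly specified model, and Lemma 1 applies.

For part 2, suppose a singleton with subjective game $V$ is universally stable. In every situation, its homogeneous equilibria are the symmetric equilibria of $V$. By Lemma 1, $V$ has a unique symmetric equilibrium $e$, and $e_G=e$ for all $G$.

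Now let $G$ be a social dilemma. We claim that
$$u(x,b)\le E\quad\text{whenever $b$ is a best response to $x$ in $V$.}\tag{4}$$
Indeed, let an indifferent entrant play $x$ against the residents in $G$ and receive the reply $b$, and let all other play be $e$. This is an EZ, and its lead tends to $\nu(G)(1-\lambda)(E-u(x,b))$ as $\varepsilon\to0$.

Let $B$ be the set of pure best responses to $e$. By (4), $B$ contains no gift, so every action in $B\setminus\{e\}$ is tempting.

If $B=\{e\}$, take a tempting $a$. For small $\delta>0$, the action $e$ is a best response to $(1-\delta)e+\delta a$. This violates (4).

Otherwise, let $P_\delta=\{x\in\Delta(A):x(e)\le1-\delta\}$. Kakutani's theorem gives $x_\delta\in P_\delta$ that maximizes $V(\cdot,x_\delta)$ on $P_\delta$. If some $a\ne e$ were an unconstrained best response to $x_\delta$, then $x_\delta$ would be a second symmetric equilibrium. So $e$ is the unique best response.

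It follows that $x_\delta$ puts weight $1-\delta$ on $e$, and the rest on actions that are best within $A\setminus\{e\}$. For small $\delta$, these lie in $B\setminus\{e\}$ and are tempting. Then $u(x_\delta,e)>E$, again violating (4). ∎

### A.7 Proof of Theorem 3

**The model.** Let
$$\gamma=\min_{(a,a')\ne(e,e)}[2E-u(a,a')-u(a',a)]>0.$$
Put $Z=\rho(u-u^\top)$, with $\rho>0$ small enough that its entries lie in $[-1,1]$. Antisymmetry gives $Z(x,x)=0$ and $Z(e,a)=-Z(a,e)$, so Lemma A.3 applies. Set
$$\xi=\rho\gamma/2,\qquad M=\max\{1,8/\xi\},\qquad\bar\theta=M+2.$$
Choose $\bar\varepsilon<1/2$ with $\bar\varepsilon\le\xi/16$ and $(1-\bar\varepsilon)\gamma\ge4C\bar\varepsilon$.

Use Lemma A.1 to construct two parameters:

- $F_0$ has matrix $V_0-c$ and score $0$.
- $F_1$ has matrix $V_{\bar\theta}-(c+\bar\theta)$ and score $Z(a,a')+\xi\mathbf 1\{(a,a')\ne(e,e)\}$.

A belief $\mu$ has the same best responses as $V_\theta$ with $\theta=\mu(F_1)\bar\theta$. The weighted divergence of $F_0$ minus that of $F_1$ is $\tau H$, where
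$$H=\langle Z,D\rangle+\xi s.$$

Both matrices and both scores vanish at $(e,e)$, so $F_0(e,e)=F_1(e,e)$. If $e$ is not a Nash equilibrium, some $a$ has $u(a,e)>E>u(e,a)$. We may then take $v=E$ in Lemma A.1 and replace the common prediction at $(e,e)$ by $F^\bullet(e,e)$. This changes neither subjective payoffs nor likelihood ratios, and proves part 3.

**Three inequalities.** Suppose $\varepsilon\le\bar\varepsilon$ and the residents best respond under $V_\theta$. Since $Z(\sigma,\sigma)=0$, Lemma A.3(2) and (3) give
$$H\ge\xi s-\frac{\alpha\theta+2s}{M}\ge\frac{3\xi}{4}s-\frac{\alpha\theta}{M}.\tag{5}$$
If $\sigma\ne e$, Lemma A.3(1) and (3) give $\theta\le(M+1)z(\sigma)\le4Ms$. Together with (5), this yields
$$\sigma\ne e\quad\Longrightarrow\quad\theta\le M+1,\quad s\ge\frac{\theta}{4M},\quad H\ge\frac{\xi s}{2}>0.\tag{6}$$
If $\sigma=e$, then $L_1+L_0\ge\gamma s$ and $L_1-L_0=(H-\xi s)/\rho$. So $L_1\ge\gamma s/4+H/(2\rho)$. Lemma A.2 and $L_0\le Cs$ give
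$$\sigma=e\quad\Longrightarrow\quad\Lambda\ge\frac{1-\varepsilon}{2\rho\varepsilon}H.\tag{7}$$

**Part 1.** In an EZ, $H<0$ would imply $\theta=0$, contradicting (5). If $\sigma\ne e$, then $H>0$ by (6), so $\theta=\bar\theta>M+1$, contradicting (6). Thus $\sigma=e$ and $H\ge0$, and (7) applies.

**Part 2.** Index periods by $t$, and let $\ell_t$ be the posterior log odds of $F_1$. Its increments are bounded and vanish when $(e,e)$ is sampled. Conditional on the history and the current strategies, the increment in period $t$ has mean $\tau H_t$. Hence
$$\ell_t=\ell_0+\tau\sum_{j<t}H_j+N_t,\tag{8}$$
where $N$ is a martingale with bounded increments. Its predictable quadratic variation is at most a constant times $S_t=\sum_{j<t}s_j$.

Almost surely, a square-integrable martingale converges if its predictable quadratic variation is finite, and is of smaller order than that variation otherwise (Williams, 1991, Sections 12.13–12.14). So, almost surely, $N_t$ converges if $S_\infty<\infty$, and $N_t=o(S_t)$ if $S_\infty=\infty$. In either case, $\max_{j\le t}|N_j|=o(t)$. Fix such a path.

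Suppose $\sigma_t\ne e$ for all $t$. By (6) and (8), $\ell_t\ge\ell_0+\tau\xi S_t/2+N_t$.

- If $S_\infty=\infty$, then $\theta_t\to\bar\theta>M+1$, contradicting (6).
- If $S_\infty<\infty$, then $\ell_t$ is bounded below, so $\theta_t$ is bounded away from zero. By (6), so is $s_t$, contradicting $S_\infty<\infty$.

Thus $\sigma_t=e$ in some period. Since $\theta_t>0$ always, Lemma A.3(1) makes $e$ a strict equilibrium in every period. So the residents keep it forever.

Next fix $\delta>0$. By (5), there is $\underline\ell<\ell_0$ such that $H_j\ge-\delta$ whenever $\ell_j\le\underline\ell$. Also, $H_j\ge-1$ always. Apply (8) from the last period $j\le t$ with $\ell_j>\underline\ell$ to obtain
$$\ell_t\ge\underline\ell-\tau-\tau\delta t-2\max_{j\le t}|N_j|.$$
Since $\delta$ is arbitrary, $\liminf_t\ell_t/t\ge0$. By (8), $\liminf_t\frac1t\sum_{j<t}H_j\ge0$. Inequality (7) holds in all but finitely many periods, so the same conclusion holds for the lead. ∎

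### A.8 Proof of Corollary 1

Let $w(a_1,a_2)$ be the sum of the two roles' payoffs. For plans $a=(a_1,a_2)$ and $a'=(a_1',a_2')$,
$$u(a,a')+u(a',a)=\tfrac12\big[w(a_1,a_2')+w(a_1',a_2)\big].$$
This is maximized when $a=a'$ maximizes $w$. So Theorem 2 applies, and $2E=\max w$. Lemma 1 gives the second claim. ∎

### A.9 Proof of Proposition 2

*Part 1.* Let an indifferent entrant with share $1/2$ use $x=d$ and $\sigma_{11}=e$. By Section A.1, this behavior is part of an EZ. A nonnegative lead requires
$$u(\sigma,\sigma)+u(b,d)\ge E+u(d,b).$$
We have $u(\sigma,\sigma)\le E$ with equality only at $\sigma=e$, and $u(b,d)\le u(d,b)$ with equality only at $b=d$. So $\sigma=e$ and $b=d$.

The resident's data thus put weight $1/2$ on each of $(e,e)$ and $(d,d)$, and her belief makes each action a best response to itself. The same data and belief support an EZ with $\sigma=d$ and $b=x=\sigma_{11}=e$. Its lead is $(u(d,d)-E)/2<0$.

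*Part 2.* Rational agents always play $d$. Let $b$ be the stable model's reply to them. Suppose $b\to d$ along EZs in which the stable model's share tends to zero. A limit point then gives a homogeneous equilibrium of that model with strategy $d$, contrary to Lemma 1. So $b(e)$ is bounded away from zero at small shares, and $u(b,d)$ is bounded strictly below $u(d,d)$. Up to vanishing terms, these are the two groups' fitness levels.

*Part 3.* Treat the model of Theorem 1 as group $0$. If $\lambda\ge1/2$, then $\alpha<1/2$ at all shares. Steps 2 and 3 of Section A.4 give $\sigma=e$, and $b=x=d$ whenever the groups meet. The model earns $(1-\alpha)E+\alpha u(d,d)$, which exceeds the rational payoff $u(d,d)$. ∎
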